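\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\newcommand{\defv}[1]{\textbf{\textit{#1}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Thinnest covering by polycylinders]{On the thinnest covering by polycylinders in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirichlet slices are averaged by means of the divergence theorem to show that the thinnest covering of $\mathbb{R}^{n+2}$ by congruent copies of $\mathbb{D}^2\times\mathbb{R}^n$, in arbitrary directions, has density $2\pi/\sqrt{27}$. More generally, at every density the parallel hexagonal arrangement covers the largest part of space.
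\end{abstract}

\maketitle

\section{Introduction}

R. Kershner \cite{Ker} proved that a covering of the plane by congruent disks has density at least $2\pi/\sqrt{27}=1.2091\dots$. This article proves that the same sharp bound holds for coverings of $\mathbb{R}^3$ by congruent infinite circular cylinders, and of $\mathbb{R}^{n+2}$ by polycylinders $\mathbb{D}^2\times\mathbb{R}^n$, with no restriction on their directions (Theorem \ref{cover}). The argument also extends L. Fejes T\'oth's theorems on partial coverings and on moments \cite{LFT} from points in the plane to flats of codimension two (Theorem \ref{partial} and Corollary \ref{moment}).

The corresponding packing problem was solved by A. Bezdek and W. Kuperberg \cite{BK} in $\mathbb{R}^3$ and by W. Kusner \cite{Kus} in every dimension. Their idea, which is also the starting point here, is to slice each Dirichlet cell orthogonally to its core and to study the slices two and three cores at a time. The covering problem appears to have been open for every $n\ge1$. The estimates of K. Bezdek and A. Litvak \cite{BL} for coverings by cylinders allow arbitrary bases, so they do not detect the overlap forced by a circular one. See \cite{GFT} for a survey of density bounds beyond the plane.

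\subsection{Objects considered}
Fix $n\ge1$. Write $\mathbb{B}$ for the open unit ball of $\mathbb{R}^{n+2}$, $\mathbb{D}^2$ for the closed unit disk, $\mathcal{H}^k$ for Hausdorff measure, and $x_+=\max(x,0)$.

\begin{definition}
The \defv{polycylinder} with \defv{core} $a$, where $a$ is an $n$-dimensional affine subspace of\, $\mathbb{R}^{n+2}$, consists of the points at distance at most $1$ from $a$. An \defv{arrangement} is a locally finite family $\mathscr{C}=\{C_i\}$ of polycylinders. It is a \defv{covering} if its union $U$ is all of\, $\mathbb{R}^{n+2}$.
\end{definition}

\begin{definition}
The \defv{density} and the \defv{covered fraction} of\, $\mathscr{C}$ in $r\mathbb{B}$ are
\[
\theta_r=\frac{\sum_i\Vol(C_i\cap r\mathbb{B})}{\Vol(r\mathbb{B})},\qquad
\gamma_r=\frac{\Vol(U\cap r\mathbb{B})}{\Vol(r\mathbb{B})}.
\]
\end{definition}

\begin{definition}
The \defv{covering density} $\vartheta(C)$ of a set $C$ is the infimum of\, $\liminf_{r\to\infty}\theta_r$ over all coverings of space by congruent copies of $C$.
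\end{definition}

Local finiteness is no restriction, since without it $\theta_r$ is infinite for large $r$.

\section{Computing a gauge}\label{gauge}

This section constructs a function of two variables that satisfies three inequalities. Nothing in it depends on $n$.

\subsection{Background}
For a packing, each slice of a Dirichlet cell has at least the area of the optimal hexagon \cite{BK,Kus}. The reverse statement for coverings is false already in the plane, where a single cell may almost fill its disk. The planar proof in \cite{LFT} averages over cells using Euler's formula, but slices of non-parallel polycylinders do not form a planar map.

The substitute used here is a tangent vector field on each wall between two cells. Its divergence is a lower bound for the contribution of the wall to the slices, and the total flux out of three walls along their common boundary is non-negative. The scheme is in the spirit of the paired calibrations of Lawlor and Morgan \cite{LM}; R. Kusner \cite{RK} suggested looking for calibrations of tube packings.

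Fix $0<\beta<\pi/6$ and put
\[
\lambda=\sqrt3\tan\beta,\qquad \mu=6\beta/\pi,\qquad \varepsilon=\mu-\lambda .
\]
The tangent is strictly convex on $[0,\pi/6]$, so $0<\lambda<\mu<1$. For $R\ge0$ let
\[
W(R)=\lambda R+(1-\mu)-\min(R,1).
\]
If a compact convex set $d\subset\mathbb{R}^2$ contains the origin and has radial function $\ell$, then
\begin{equation}\label{polar}
\frac12\int_0^{2\pi}W(\ell^2)\dd\phi=\lambda\Area(d)+(1-\mu)\pi-\Area(d\cap\mathbb{D}^2).
\end{equation}
The regular hexagon of inradius $\cos\beta$ centered at the origin has area $2\sqrt3\cos^2\beta$ and meets $\mathbb{D}^2$ in area $\pi-6\beta+6\sin\beta\cos\beta$. Hence \eqref{polar} vanishes for this hexagon. The aim is to show that \eqref{polar} is non-negative on average over the slices of any arrangement.

\begin{definition}\label{defgauge}
A \defv{wall gauge} is a bounded Lipschitz function $Q(R,S)$ on $[0,\infty)\times[0,1]$ with two properties. First, the domain is a finite union of closed pieces, on each of which $Q$ is given by a formula that is smooth near every point of the piece with $R>0$ and $0<S<1$, and that satisfies at those points
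\begin{gather}
2SRQ_R+2S(1-S)Q_S+(1-2S)Q\le W(R),\tag{A}\\
2SRQ_R+Q\le W(R).\tag{B}
\end{gather}
Second, if $R>0$, $0<t\le1$ and $A_1,A_2,A_3$ are the angles of a triangle, then
\begin{equation*}
\sum_{k=1}^3Q(R,1-t\sin^2A_k)\sin2A_k\ge0.\tag{C}
\end{equation*}
\end{definition}

Throughout, $S=\sin^2\alpha$ with $0\le\alpha\le\pi/2$. It is convenient to use $g(R,\alpha)=Q\sin\alpha\cos\alpha$, for which
\begin{equation}\label{galpha}
g_\alpha=2S(1-S)Q_S+(1-2S)Q.
\end{equation}
The left side of (A) is then $2R\tan\alpha\,g_R+g_\alpha$. This is the derivative of $g$ with respect to $\alpha$ along a curve on which $R\cos^2\alpha$ is constant. The left side of (A) minus the left side of (B) is
\[
\Delta=g_\alpha-Q=2S\bigl((1-S)Q_S-Q\bigr).
\]
So (A) implies (B) where $\Delta\ge0$, and (B) implies (A) where $\Delta\le0$.

\subsection{Construction}
Let
\[
\omega(S)=\frac{\alpha}{\sin\alpha\cos\alpha}=\int_0^1\frac{\mathrm{d}y}{1-S(1-y^2)}=1+\frac23S+\frac8{15}S^2+\cdots .
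\]
The only numerical values needed are
\begin{equation}\label{values}
\omega(\tfrac14)=\frac{2\pi}{\sqrt{27}}=1.209\dots,\qquad
\omega(\tfrac37)=\frac7{\sqrt{12}}\arctan\frac{\sqrt3}2=1.442\dots .
\end{equation}
The series has positive coefficients, so $q(S)=(\omega(S)-1)/S$ is increasing and convex. Since $q(0)=2/3$ and $q(3/7)<1.05$, checking the endpoints gives
\begin{equation}\label{qbounds}
(1+2S)q(S)<2,\qquad q(S)\le\tfrac23(1+2S)\qquad(0\le S\le\tfrac37).
\end{equation}

Put $b=1-\lambda$, $c=1-\mu$ and $\kappa=1-\lambda^2$. Then $0<c<b$, and $W(R)=c-bR$ for $R\le1$. For $0\le S\le3/7$ define
\begin{align*}
P(R,S)&=\frac1{\sin\alpha\cos\alpha}\int_0^\alpha W\Bigl(\frac{R\cos^2\alpha}{\cos^2\phi}\Bigr)\dd\phi
=\int_0^1\frac{W\bigl(R(1-S+Sy^2)\bigr)}{1-S+Sy^2}\dd y,\\
R_-(S)&=\frac{c}{2b}(1+2S)q(S),\qquad R_+(S)=\frac1{1-\kappa S}.
\end{align*}
The two integrals are related by $\tan\phi=y\tan\alpha$. The first is the integral in \eqref{polar} taken along part of a straight edge. By \eqref{qbounds}, $R_-<1\le R_+\le7/4$. Now set
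\begin{equation}\label{defQ}
Q(R,S)=P\bigl(\min(R,R_+),S\bigr)-\frac{2bS}{1+2S}(R_--R)_+\qquad(S\le\tfrac37),
\end{equation}
and $Q(R,S)=Q(R,3/7)$ for $S\ge3/7$. The second integral for $P$ shows that $Q$ is bounded and Lipschitz.

For $S\le3/7$ there are four pieces. With $h=\sqrt R\cos\alpha$, integration gives
\[
\begin{array}{lll}
\text{I.}& R\le R_-: & Q=c-bR/(1+2S),\\[3pt]
\text{II.}& R_-\le R\le1: & Q=c\,\omega(S)-bR,\\[3pt]
\text{III.}& 1\le R\le R_+: & g=\lambda R\sin\alpha\cos\alpha-\mu\alpha+\arccos h-h\sqrt{1-h^2},\\[3pt]
\text{IV.}& R_+\le R: & g=\bar g(\alpha):=\arctan(\lambda\tan\alpha)-\mu\alpha .
\end{array}
\]
The condition $R\le R_+$ is equivalent to $1-h^2\ge\lambda^2RS$. Thus formula III is smooth where $S>0$, and formula IV is its value at $R=R_+$. Four more pieces, on which $Q$ is independent of $S$, cover $S\ge3/7$.

Write $\bar Q(S)=P(R_+(S),S)$ for the value of $Q$ on piece IV. The convexity in the next lemma plays the same role as the convexity in the planar proof \cite{LFT}.

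\begin{lemma}\label{bar}
The function $\bar g$ is convex, $\bar g'=W(R_+)$, and $\bar g(0)=\bar g(\pi/6)=0$. The function $\bar Q$ is increasing on $[0,3/7]$, and
\[
\bar Q(S)\ge\varepsilon(2S-1),\qquad \bar Q(3/7)\ge\varepsilon .
\]
\end{lemma}

\begin{proof}
Since $\lambda\tan(\pi/6)=\tan\beta$, one has $\bar g(\pi/6)=0$. The derivative
\[
\bar g'(\alpha)=\frac{\lambda}{1-\kappa S}-\mu=-\varepsilon+\frac{\lambda\kappa S}{1-\kappa S}
\]
equals $W(R_+)$ and is increasing.

Let $L(\alpha)$ be the mean of the increasing function $\lambda\kappa/(2-2\kappa\sin^2\phi)$ over $[0,\alpha]$ with respect to $2\sin^2\phi\dd\phi$. This measure has mass $\alpha-\sin\alpha\cos\alpha$, so $\bar g=-\varepsilon\alpha+L\cdot(\alpha-\sin\alpha\cos\alpha)$. Equivalently,
\[
\bar Q=-\varepsilon+(L-\varepsilon)(\omega-1).
\]
From $\bar Q(1/4)=0$ and \eqref{values} it follows that $L(\pi/6)-\varepsilon>\varepsilon/0.21$. The function $L$ is increasing, and $L(\pi/6)\le\frac43\cdot\frac{\lambda\kappa}2$. Hence, for every $\alpha$,
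\[
L(\alpha)\ge\lambda\kappa/2\ge\tfrac34L(\pi/6)>4\varepsilon .
\]
So $\bar Q$ is increasing, and $\bar Q\ge-\varepsilon+3\varepsilon\cdot\frac23S$. Finally, $\bar Q(3/7)\ge-\varepsilon+0.44\,\varepsilon/0.21>\varepsilon$.
\end{proof}

\begin{lemma}\label{AB}
On every piece, $Q_R\le0$, $Q_S\ge0$, and \textup{(A)} and \textup{(B)} hold.
\end{lemma}

\begin{proof}
On pieces I and II the signs of $Q_R$ and $Q_S$ are evident. On pieces II and III, where $Q=P$, differentiating the first integral for $P$ with $R\cos^2\alpha$ fixed shows that (A) is an equality.

\emph{Piece I.} Substitution shows that (B) is an equality. By $R\le R_-$ and \eqref{qbounds},
\[
\Delta=2S\Bigl(\frac{3bR}{(1+2S)^2}-c\Bigr)\le2Sc\Bigl(\frac{3q}{2(1+2S)}-1\Bigr)\le0 .
\]

\emph{Piece II.} Here $\Delta=S(2bR-cq)$, which is non-negative because $R\ge R_-$.

\emph{Piece IV.} Here $Q_R=0$, and $Q_S\ge0$ by Lemma \ref{bar}. Inequality (A) reads $W(R_+)\le W(R)$, and $W$ increases on $[1,\infty)$. If $\alpha\le\pi/6$, convexity gives $\bar g\le0$ and so $\bar Q\le\bar g/\alpha\le\bar g'$. If $\pi/6\le\alpha\le\pi/4$, it gives $\bar g'\ge0$ and
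\[
\bar g\le(\alpha-\pi/6)\,\bar g'\le\bar g'\sin\alpha\cos\alpha .
\]
These two cases include all $S\le3/7$, and in both $\Delta=\bar g'-\bar Q\ge0$.

\emph{Piece III.} Differentiation gives
\begin{align*}
g_R&=\cos\alpha\,\Bigl(\lambda\sin\alpha-\sqrt{1/R-\cos^2\alpha}\Bigr),\\
g_\alpha&=\lambda R\cos2\alpha-\mu+2\sin\alpha\sqrt{R(1-R\cos^2\alpha)} .
\end{align*}
Fix $\alpha$. The first expression increases with $R$ and vanishes at $R_+$, so $Q$ is non-increasing and convex in $R$. The second is concave in $R$. It equals $c-b\cos2\alpha$ at $R=1$ and $W(R_+)$ at $R=R_+$, matching $g_\alpha$ on pieces II and IV. Since $1-2S>0$, both $g_\alpha-Q$ and $g_\alpha-(1-2S)Q$ are concave on $[1,R_+]$. By the previous cases and \eqref{galpha}, both are non-negative at the endpoints. Hence $\Delta\ge0$ and $Q_S\ge0$ throughout.

\emph{The pieces with $S\ge3/7$.} Here $Q_S=0$ and $Q_R\le0$, so (B) follows from (B) at $S=3/7$. Also $Q\ge\bar Q(3/7)>0$, so $\Delta=-2SQ\le0$.
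\end{proof}

\begin{lemma}\label{isgauge}
The function $Q$ is a wall gauge.
\end{lemma}

\begin{proof}
Only (C) remains. By Lemmas \ref{bar} and \ref{AB}, $Q$ is non-decreasing in $S$, and
\[
Q\ge\bar Q\ \ (S\le\tfrac37),\qquad Q\ge\varepsilon\ \ (S\ge\tfrac37),\qquad Q\ge\varepsilon(2S-1)\ \ (\text{all }S).
\]
Order the angles so that $A_1\le A_2\le A_3$. Put $Q_k=Q(R,1-t\sin^2A_k)$ and let $\Sigma$ be the sum in (C).

Suppose $A_3\le\pi/2$. Every $\sin2A_k$ is non-negative, so by monotonicity it suffices to take $t=1$. The angles $\alpha_k=\pi/2-A_k$ sum to $\pi/2$, and $\Sigma=2\sum_k g(R,\alpha_k)$. If $\cos^2A_1\le3/7$, then all $\sin^2\alpha_k\le3/7$ and
\[
\Sigma\ge2\sum_k\bar g(\alpha_k)\ge6\bar g(\pi/6)=0.
\]
Otherwise $Q_1\ge\varepsilon$. Using $Q_k\ge\varepsilon\cos2A_k$ for $k=2,3$,
\begin{align*}
\Sigma&\ge\varepsilon\bigl(\sin2A_1+\tfrac12\sin4A_2+\tfrac12\sin4A_3\bigr)\\
&=\varepsilon\sin2A_1\,\bigl(1-\cos(2A_3-2A_2)\bigr)\ge0 .
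\end{align*}

Suppose $A_3>\pi/2$. Then $A_1<\pi/4$, so $Q_1\ge\varepsilon$. The law of sines gives $\sin A_1\le\sin A_2\le\sin A_3$, so $Q_1\ge Q_2\ge Q_3\ge-\varepsilon$. In particular $Q_1\ge|Q_3|$. Replacing $Q_2$ by $Q_3$,
\[
\Sigma\ge2\sin A_1\,\bigl(Q_1\cos A_1+Q_3\cos(A_3-A_2)\bigr).
\]
This is non-negative because $A_1<A_3-A_2<\pi-A_1$.
\end{proof}

\section{Transversality}\label{trans}

This section puts a finite family of cores $a_1,\dots,a_N$ in a position where the divergence theorem applies. Let $\rho_i$ be the distance to $a_i$ and let $\rho=\min_i\rho_i$. Off $a_i$, the gradient $e_i=\nabla\rho_i$ is a smooth unit vector field.

\begin{definition}
The family is \defv{transverse} if the cores are distinct and, whenever some of the functions $\rho_j$ take a common positive value at a point, the corresponding vectors $e_j$ at that point are affinely independent.
\end{definition}

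\begin{lemma}\label{generic}
For almost every choice of vectors $v_1,\dots,v_N$, the family $\{a_i+v_i\}$ is transverse.
\end{lemma}

\begin{proof}
The translates are distinct for almost every $v$. Fix a set $J$ of at least two indices and an element $i\in J$. On the open set of pairs $(p,v)$ with $p-v_j\notin a_j$ for all $j\in J$, consider the smooth map
\[
(p,v)\longmapsto\bigl(\rho_j(p-v_j)-\rho_i(p-v_i)\bigr)_{j\in J\smallsetminus\{i\}} .
\]
For $j\ne i$, the variable $v_j$ occurs only in the $j$th component, whose gradient in $v_j$ is a unit vector. So the map is a submersion. By the parametric transversality theorem \cite[Chapter 3]{Hir}, for almost every $v$ the origin is a regular value of the resulting function of $p$. This says that the vectors $e_j-e_i$ are linearly independent on its zero set. There are finitely many sets $J$.
\end{proof}

\begin{definition}
For distinct indices, the \defv{wall} $F_{ij}$ is the set where $\rho_i=\rho_j=\rho>0$, and the \defv{junction} $E_{ijk}$ is the set where $\rho_i=\rho_j=\rho_k=\rho>0$.
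\end{definition}

\begin{corollary}\label{corners}
In a transverse family, $F_{ij}$ is a smooth hypersurface with corners, closed in $\{\rho>0\}$. Its boundary is the union of the junctions $E_{ijk}$. Distinct walls meet in $\mathcal{H}^{n+1}$-null sets and distinct junctions meet in $\mathcal{H}^n$-null sets.
\end{corollary}

\begin{proof}
Let $J$ index the cores nearest to a point of $F_{ij}$. The functions $\rho_k-\rho_i$, for $k\in J\smallsetminus\{i\}$, are part of a local coordinate system. The wall is given locally by setting one of these coordinates equal to zero and requiring the others to be non-negative.
\end{proof}

\section{Results}

Until Section \ref{bound}, the family of cores is finite, non-empty and transverse.

\subsection{Pairs, triples and dimension reduction}
In \cite{Kus}, two disjoint cores are shown to share $n-1$ directions, which reduces a pair of polycylinders to a pair of cylinders in $\mathbb{R}^3$. The cores of a covering may intersect, so the reduction is made infinitesimally instead. The Hessian of each $\rho_i$ has rank one, and the Hessians of a pair enter the computation below through a single number $\tau$, with bounds independent of $n$.

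On $F=F_{ij}$ put
\[
m=\frac{e_i+e_j}2,\qquad \nu=\frac{e_i-e_j}{|e_i-e_j|},\qquad R=\rho^2,\qquad S=\sin^2\alpha=|m|^2<1.
\]
Then $\nu$ is normal to $F$, $m$ is tangent to $F$, and
\[
e_i=m+\nu\cos\alpha,\qquad e_j=m-\nu\cos\alpha .
\]

\begin{definition}
The \defv{gauge field} of $F_{ij}$ is the locally Lipschitz tangent field $X_{ij}=Q(R,S)\cos\alpha\;m$.
\end{definition}

\begin{lemma}\label{div}
Almost everywhere on $F=F_{ij}$,
\[
\Div_FX_{ij}\le W(\rho^2)\,\frac{\cos\alpha}{\rho}.
\]
\end{lemma}

\begin{proof}
For $k=i,j$, let $w_k$ be a unit vector orthogonal to $a_k$ and to $e_k$. The core has codimension two, so $De_k=\rho^{-1}w_k\otimes w_k$ at points of $F$. Set
\[
\tau=\tfrac12\bigl((w_i\cdot\nu)^2+(w_j\cdot\nu)^2\bigr).
\]
The vectors $e_k,w_k$ are orthonormal and $(e_k\cdot\nu)^2=1-S$, so $0\le\tau\le S$. From $w_k\cdot e_k=0$ one also gets $(w_k\cdot m)^2=(1-S)(w_k\cdot\nu)^2$. Therefore
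\begin{gather*}
\Div_Fm=\operatorname{tr}Dm-\nu\cdot Dm\,\nu=\frac{1-\tau}\rho,\qquad \partial_mR=2\rho S,\\
\partial_mS=2m\cdot Dm\,m=\frac{2(1-S)\tau}\rho,\qquad \partial_m\cos\alpha=-\frac{\tau\cos\alpha}\rho .
\end{gather*}
The set $\{S=0\}$ is null in $F$, since $m$ vanishes there while its divergence does not. On the part of $F$ where $(R,S)$ lies in a given piece, $X_{ij}$ agrees with the field built from the formula for that piece. Two Lipschitz maps have equal derivatives almost everywhere on the set where they agree. So, almost everywhere,
\[
\Div_FX_{ij}=\frac{\cos\alpha}\rho\Bigl(2SRQ_R+Q+2\tau\bigl((1-S)Q_S-Q\bigr)\Bigr).
\]
The expression in parentheses is affine in $\tau$. It is the left side of (B) at $\tau=0$ and the left side of (A) at $\tau=S$.
\end{proof}

\begin{remark}
For parallel cores, $\tau=S$ everywhere. Inequality \textup{(B)} is what allows the cores to tilt.
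\end{remark}

\begin{lemma}\label{flux}
At a point of $E_{ijk}$ with exactly three nearest cores, let $\xi_{ij},\xi_{jk},\xi_{ik}$ be the outward unit conormals of the three walls. Then
\[
X_{ij}\cdot\xi_{ij}+X_{jk}\cdot\xi_{jk}+X_{ik}\cdot\xi_{ik}\ge0 .
\]
\end{lemma}

\begin{proof}
Take the indices to be $1,2,3$. The normal plane $\Pi$ of the junction is spanned by the differences of $e_1,e_2,e_3$. Hence $e_k=z+y_k$ with $y_k\in\Pi$ and a common vector $z\perp\Pi$. By transversality, the $y_k$ are the vertices of a non-degenerate triangle. Its circumcenter is the origin and its circumradius is $\sqrt t$, where $t=1-|z|^2\in(0,1]$. Let $A_k$ be its angle at $y_k$.

On $F_{12}$ one has $\cos\alpha=|y_1-y_2|/2=\sqrt t\sin A_3$. Within $\{\rho_1=\rho_2\}$, the wall is given locally by $\rho_1-\rho_3\le0$. So $\xi_{12}$ lies in $\Pi$, is orthogonal to $y_1-y_2$, and has positive inner product with $y_1-y_3$. That is, $\xi_{12}$ is the outer normal of the triangle along the side $y_1y_2$. Thus $m\cdot\xi_{12}=\sqrt t\cos A_3$, which is negative when $A_3$ is obtuse, and
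\[
X_{12}\cdot\xi_{12}=\frac t2\,Q(R,1-t\sin^2A_3)\sin2A_3 .
\]
The other two walls give the other two terms of (C).
\end{proof}

\subsection{The average Dirichlet slice}

\begin{definition}[\cite{BK,Kus}]
The \defv{Dirichlet cell} of $a_i$ is $D_i=\{\rho_i=\rho\}$. For $x\in a_i$, the \defv{Dirichlet slice} $d_x$ is the part of $D_i$ in the $2$-flat through $x$ orthogonal to $a_i$.
\end{definition}

Within its plane, $d_x$ is cut out by the inequalities $|p-x|\le|p-y|$, where $y$ runs over all points of all cores. So it is closed and convex and contains $x$. Let $\ell=\ell(x,u)\in[0,\infty]$ be its radial function about $x$, where $u$ is a unit normal to $a_i$. Then $\ell>0$ unless $x$ lies on a second core, which happens only on a null subset of $a_i$.

Write $\mathrm{d}x$ for $n$-dimensional measure on the disjoint union of the cores, and $\mathrm{d}u$ for arc length on the circle of unit normals. The cells overlap in null sets, so for every Borel set $Y$
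\begin{equation}\label{fubini}
\Vol(Y)=\int\Area(d_x\cap Y)\dd x .
\end{equation}
Let $\sigma$ be the image of $\mathrm{d}u\dd x$, restricted to $\{0<\ell<\infty\}$, under the map $(x,u)\mapsto x+\ell u$. This measure is carried by $\{\rho>0\}$. It is finite on bounded sets, because $\ell=\rho(x+\ell u)$ and $\rho$ is continuous.

\begin{lemma}\label{sigma}
The measure $\sigma$ is the sum over $i<j$ of the measures $2\rho^{-1}\cos\alpha\dd\mathcal{H}^{n+1}$ on the walls $F_{ij}$.
\end{lemma}

\begin{proof}
Fix $i$. If $0<\ell(x,u)<\infty$, then $x+\ell u$ lies on some wall $F_{ij}$. Conversely, suppose $x+su\in F_{ij}$ with $s>0$. This point lies in $d_x$, and the derivative of $\rho_i-\rho_j$ along the ray is $1-e_i\cdot e_j>0$ there, so $s=\ell(x,u)$. Thus projection along normal rays is a bijection from $\bigcup_jF_{ij}$ to the set of pairs $(x,u)$ with $x\in a_i$ and $0<\ell<\infty$.

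In cylindrical coordinates about $a_i$, the volume element is $\rho_i\dd\rho_i\dd u\dd x$. So the Jacobian of the projection on $F_{ij}$ is $|e_i\cdot\nu|/\rho=\rho^{-1}\cos\alpha$. In the sum over $i$, each wall is counted twice.
\end{proof}

\begin{lemma}\label{average}
Let $K=\sup|Q|$. For every smooth, compactly supported $\chi\ge0$ on $\mathbb{R}^{n+2}$,
\[
\int\chi\,W(\rho^2)\dd\sigma\ge-K\int\rho\,|\nabla\chi|\dd\sigma .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\delta>0$, put $\chi_\delta=\chi\,\zeta(\rho/\delta)$. The field $\chi_\delta X_{ij}$ is tangent to $F_{ij}$, Lipschitz and compactly supported in $F_{ij}$. Apply the divergence theorem to each wall and group the boundary terms by junctions. Corollary \ref{corners} and Lemma \ref{flux} give
\[
\sum_{i<j}\int_{F_{ij}}\Div_{F_{ij}}(\chi_\delta X_{ij})\dd\mathcal{H}^{n+1}\ge0 .
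\]
Since $|X_{ij}|\le K\cos\alpha$, Lemmas \ref{div} and \ref{sigma} yield
\[
\int\Bigl(\chi_\delta W(\rho^2)+K\rho\,|\nabla\chi|+K\chi\,\frac\rho\delta\,\bigl|\zeta'(\rho/\delta)\bigr|\Bigr)\dd\sigma\ge0 .
\]
The last term is bounded uniformly in $\delta$ and vanishes where $\rho>2\delta$. Let $\delta\to0$ and use dominated convergence.
\end{proof}

\subsection{Kershner--Fejes T\'oth bound}\label{bound}

\begin{lemma}\label{linear}
For every $\eta>0$ there is an $r_0=r_0(n,\beta,\eta)$ such that every arrangement satisfies
\[
\gamma_r\le\lambda+(1-\mu)\theta_r+\eta(1+\theta_r)\qquad\text{for all }r\ge r_0 .
\]
\end{lemma}

\begin{proof}
Fix $M\ge4$ and suppose $s=\sqrt r>M$. Implied constants depend only on $n$ and $\beta$.

Assume first that the arrangement is finite and transverse, and that $\rho\le M$ on $r\mathbb{B}$. Let $G$ be the part of the disjoint union of the cores lying in $(r-s)\mathbb{B}$, and let $|G|$ be its measure. If $x\in G$, then $\ell(x,u)\le M$ for all $u$, since otherwise $d_x$ would contain a point of $r\mathbb{B}$ with $\rho>M$. So $d_x$ and the unit normal disk at $x$ both lie in $r\mathbb{B}$. Consequently
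\begin{equation}\label{upper}
\int_G\Area(d_x)\dd x\le\Vol(r\mathbb{B}),\qquad \pi|G|\le\theta_r\Vol(r\mathbb{B}).
\end{equation}

Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(r-3s)\mathbb{B}$, supported in $(r-2s)\mathbb{B}$, and with $|\nabla\chi|\le2/s$. Every core point nearest to a point of the support of $\chi$ belongs to $G$. So Lemma \ref{average} gives
\[
\int_G\int\chi(x+\ell u)\,W(\ell^2)\dd u\dd x\ge-O(M/s)\,|G| .
\]
On $G$ one has $|\chi(x+\ell u)-\chi(x)|\le2M/s$ and $|W(\ell^2)|\le M^2$. Also, $d_x\cap U$ is the part of $d_x$ within distance $1$ of $x$. By \eqref{polar},
\[
\int_G\chi(x)\bigl(\lambda\Area(d_x)+(1-\mu)\pi-\Area(d_x\cap U)\bigr)\dd x\ge-O(M^3/s)\,|G| .
\]
If $d_x$ meets $(r-4s)\mathbb{B}$, then $x\in G$ and $\chi(x)=1$. By \eqref{fubini},
\begin{align*}
\int_G\chi(x)\Area(d_x\cap U)\dd x&\ge\Vol\bigl(U\cap(r-4s)\mathbb{B}\bigr)\\
&\ge\bigl(\gamma_r-O(1/s)\bigr)\Vol(r\mathbb{B}).
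\end{align*}
Together with \eqref{upper}, these inequalities give
\begin{equation}\label{finite}
\gamma_r\le\lambda+(1-\mu)\theta_r+O(M^3/\sqrt r)\,(1+\theta_r).
\end{equation}

Now take any arrangement. Keep the finitely many members that meet $r\mathbb{B}$, and add the polycylinders with cores $\{z\}\times\mathbb{R}^n$ for $z\in M\mathbb{Z}^2$ with $|z|\le r+M$. Then $\rho\le M/\sqrt2$ on $r\mathbb{B}$, and $\gamma_r$ has not decreased. The added density tends to $\pi/M^2$ as $r\to\infty$, so it is at most $4/M^2$ once $r$ is large in terms of $M$ and $n$.

By Lemma \ref{generic}, arbitrarily small translations make the new family transverse, and they preserve the bound $\rho\le M$ on $r\mathbb{B}$. Both $\theta_r$ and $\gamma_r$ depend continuously on the translations. Hence \eqref{finite} holds for the original arrangement with $\theta_r+4/M^2$ in place of $\theta_r$. Choose $M$ large, and then $r_0$.
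\end{proof}

For $\theta>0$, let $H_\theta$ be a regular hexagon of area $\pi/\theta$ centered at the origin. Tile the plane by translates of $H_\theta$, center a unit disk in each tile, and take the product with $\mathbb{R}^n$. As $r\to\infty$, the density of this \defv{hexagonal arrangement} tends to $\theta$ and its covered fraction tends to
\[
\Gamma(\theta)=\Area(H_\theta\cap\mathbb{D}^2)/\Area(H_\theta).
\]
It is a packing for $\theta\le\pi/\sqrt{12}$ and a covering for $\theta\ge2\pi/\sqrt{27}$.

\begin{theorem}\label{cover}
For every $n\ge1$,
\[
\vartheta(\mathbb{D}^2\times\mathbb{R}^n)=\frac{2\pi}{\sqrt{27}} .
\]
Moreover, for each $\theta<2\pi/\sqrt{27}$ there is an $r_0$ such that $\theta_r\ge\theta$ for every $r\ge r_0$ and every arrangement that covers $r\mathbb{B}$.
\end{theorem}

\begin{proof}
If $\gamma_r=1$ and $r\ge r_0(n,\beta,\eta)$, then Lemma \ref{linear} gives $\theta_r\ge(1-\lambda-\eta)/(1-\mu+\eta)$. Since
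\[
\lim_{\beta\to\pi/6}\frac{1-\sqrt3\tan\beta}{1-6\beta/\pi}=\frac{4/\sqrt3}{6/\pi}=\frac{2\pi}{\sqrt{27}},
\]
a suitable choice of $\beta$ and $\eta$ proves the second statement, and with it the lower bound. The hexagonal arrangement attains the bound.
\end{proof}

\begin{theorem}\label{partial}
Let $\theta>0$. If an arrangement of polycylinders in $\mathbb{R}^{n+2}$ has $\limsup_{r\to\infty}\theta_r\le\theta$, then $\limsup_{r\to\infty}\gamma_r\le\Gamma(\theta)$. Equality holds for the hexagonal arrangement.
\end{theorem}

\begin{proof}
For $\theta\le\pi/\sqrt{12}$ one has $\Gamma(\theta)=\theta$, and $\gamma_r\le\theta_r$ always. For $\theta\ge2\pi/\sqrt{27}$ one has $\Gamma(\theta)=1$. In the remaining range, $H_\theta$ has inradius $\cos\beta$ for some $0<\beta<\pi/6$. The vanishing of \eqref{polar} for this hexagon says that $\Gamma(\theta)=\lambda+(1-\mu)\theta$. Apply Lemma \ref{linear} and let $\eta\to0$.
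\end{proof}

\begin{remark}
A packing has $\gamma_r=\theta_r$, and $\Gamma(\theta)<\theta$ when $\theta>\pi/\sqrt{12}$. So Theorem \ref{partial} contains the packing bounds of \cite{BK} and \cite{Kus}, which were not used in its proof.
\end{remark}

\begin{corollary}\label{moment}
Let $H$ be a regular hexagon centered at the origin. Let $\{a_i\}$ be a non-empty, locally finite family of $n$-flats in $\mathbb{R}^{n+2}$ with
\[
\limsup_{r\to\infty}\frac{\sum_i\mathcal{H}^n(a_i\cap r\mathbb{B})}{\Vol(r\mathbb{B})}\le\frac1{\Area(H)},
\]
and let $\rho$ be the distance to their union. For every non-decreasing $f:[0,\infty)\to[0,\infty)$,
\[
\liminf_{r\to\infty}\frac1{\Vol(r\mathbb{B})}\int_{r\mathbb{B}}f(\rho)\dd V\ge\frac1{\Area(H)}\int_Hf(|y|)\dd y .
\]
Equality holds for the parallel flats over the centers of the tiling by $H$.
\end{corollary}

\begin{proof}
For $t>0$, the $t$-neighborhood of $a_i$ meets $r\mathbb{B}$ in volume at most $\pi t^2\,\mathcal{H}^n(a_i\cap(r+t)\mathbb{B})$. After scaling by $1/t$, Theorem \ref{partial} applies with $\theta=\pi t^2/\Area(H)$. This is the claim for the indicator function of $(t,\infty)$. The claim for the indicator function of $[t,\infty)$ follows, and the case $t=0$ is trivial. Every non-empty set $\{f>v\}$ is such a ray. Integrate over $v\ge0$ and use Fatou's lemma.
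\end{proof}

\begin{corollary}
The covering density of the convex body $\mathbb{D}^2\times[0,t]^n$ tends to $2\pi/\sqrt{27}$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Cutting up the hexagonal covering gives the upper bound for every $t$. Fix $\theta<2\pi/\sqrt{27}$ and take $r_0$ from Theorem \ref{cover}. Given a covering by copies of $\mathbb{D}^2\times[0,t]^n$, enlarge each to the corresponding copy of $\mathbb{D}^2\times[-2r_0,t+2r_0]^n$. If a ball of radius $r_0$ meets one of the original bodies, then inside that ball the enlarged body coincides with a polycylinder. So the enlarged family has density at least $\theta$ in every ball of radius $r_0$. Averaging over the center of the ball shows that it has $\liminf_{r\to\infty}\theta_r\ge\theta$. The original covering therefore has $\liminf_{r\to\infty}\theta_r\ge\theta\,t^n/(t+4r_0)^n$.
\end{proof}

\end{document}
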